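\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\title{Coassociative vanishing cycles in generalised Kummer constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article studies which homology classes in the critical region of a generalised Kummer construction contain coassociatives near the orbifold limit. Gutwein's examples lie on the generating rays of an explicit polyhedral cone. We prove that no class outside this cone occurs and that, for singularities of type $A_1$ and $A_2$, every integral class in it does. For every other ADE type, an invariant of Dehn type shows that the cone condition is insufficient. For type $A_n$ with no three centres collinear we determine, up to multiples, all classes of rank at most two that occur. The new coassociatives are diffeomorphic to $S^1\times\#_g(S^1\times S^2)$. They can exist even when no holomorphic sphere satisfies Gutwein's rationality hypothesis.
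\end{abstract}

\section{Introduction}

A closed coassociative submanifold $M$ of a $\mathrm G_2$-manifold $(Y,\phi)$ is calibrated, so the period $\int_M*\phi$ is positive \cite{HL}. Halverson and Morrison \cite{HM} suggested that such inequalities help to cut out the period domain of $Y$, much as curves constrain the Kähler cone. To test this at an orbifold limit, one has to know which of the collapsing homology classes contain coassociatives.

In Joyce's generalised Kummer construction \cite{Joy}, the region that resolves a singular stratum is modelled, up to a finite cover, on $\R^3/\Lambda\times X$. Here $X$ is an ALE hyperkähler $4$-manifold asymptotic to $\mathbb H/\Gamma$. Let $Q=H_2(X;\Z)$ be its root lattice and $\zeta\colon Q\to\R^3$ its period map. The collapsing classes in degree four form the group $\Hom(\Lambda,Q)$. Consider the cone
\[
\cC=\sum_{\alpha\text{ root}}\R_{\ge0}E_\alpha\subset\Hom(\R^3,Q\otimes\R),
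\qquad E_\alpha(v)=\langle\zeta(\alpha),v\rangle\,\alpha .
\]
Gutwein \cite[Proposition~4.2]{Gut} constructs a coassociative $T^2\times S^2$ from each holomorphic sphere of class $\alpha$ for which $\zeta(\alpha)^\perp\cap\Lambda$ has rank two. This hypothesis says that the ray through $E_\alpha$ is rational. Thus his theorem concerns classes of rank one on the generating rays of $\cC$.

Our main result, Theorem~\ref{thm:main}, extends his theorem beyond these rays and supplies a converse. It says the following about a fixed class as the orbifold limit is approached.
\begin{enumerate}
\item For any $\Gamma$, a class outside $\cC$ contains no coassociative cycle, however singular.
\item For $\Gamma=C_2$ and $C_3$, every integral class in $\cC$ contains a smooth immersed coassociative. This settles the question for all orbifolds from \cite{Joy} that are treated in \cite{Gut}.
\item For $\Gamma=C_N$ with no three Gibbons--Hawking centres collinear, a class of rank at most two has a multiple containing a coassociative if and only if some multiple is a sum of integral \emph{stable} classes (Definition~\ref{def:stable}). If the centres are coplanar, this covers all of $\cC$.
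\item The second statement is sharp. For any other $\Gamma$ there are periods $\zeta$ such that $\cC$ contains nonzero integral classes, none of which contains a coassociative cycle.
\end{enumerate}

Section~\ref{sec:background} fixes the setting. In Section~\ref{sec:existence} we represent stable classes by trivalent graphs in a $2$-torus and glue coassociatives along them. Section~\ref{sec:obstructions} analyses arbitrary sequences of coassociative cycles and derives the obstructions. Section~\ref{sec:examples} contains the main theorem, examples, and the cases left open. The appendices treat the local model at a vertex and a lemma of plane geometry.

Apart from \cite{Gut} and its associative counterpart \cite{DPW}, the closest earlier work belongs to the programme of Donaldson and Scaduto \cite{DS}, who proposed building calibrated $3$-folds along graphs. Our vertex model is that of Esfahani and Li \cite{EL}, extended to allow further centres. Special Lagrangians were glued along paths and tropical curves in \cite{CL,CLL}. Li \cite{Li} proved a compactness theorem for calibrated cycles collapsing to graphs, and Theorem~\ref{thm:limit} is an analogue with two-dimensional limits. The cone dual to $\cC$ in type $A$ is the cone of expansive motions studied in \cite{RSS}.

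\section{Background}\label{sec:background}

Throughout, $c$ and $C$ denote positive constants independent of the gluing parameter $t$. We use the standard theory of integral currents \cite{Fed,Sim}.

\subsection{The generalised Kummer construction}

Let $Y_0$ be a compact flat $\mathrm G_2$-orbifold with resolution data as in \cite[Section~2.1]{Gut}. Let $(\hat Y_t,\tilde\phi_t)$ be the resolution with its glued closed $\mathrm G_2$-structure.

\begin{theorem}[{Joyce \cite{Joy} and Platt \cite{Pla}, as stated in \cite[Theorem~2.7]{Gut}}]\label{thm:platt}
Fix $\gamma\in(0,1/32)$. For small $t$ there is a torsion-free $\mathrm G_2$-structure $\phi_t$ cohomologous to $\tilde\phi_t$ with $\|t^{-3}(\phi_t-\tilde\phi_t)\|_{C^{1,\gamma}}\le Ct^{5/2}$ in the metric of $t^{-3}\tilde\phi_t$.
\end{theorem}

Fix a singular stratum. It is resolved by $(\R^3\times X)/G$ for a Bieberbach group $G$. Let $\Lambda<G$ consist of the translations acting trivially on $X$. It has finite index, because a compact flat orbifold has finite holonomy. Put $T=\R^3/\Lambda$, with volume $|T|$, and $T_t=\R^3/t^{-1}\Lambda$.

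Let $r$ be the radius function on $X$. For a fixed $R>0$, the \emph{critical region} of the stratum is finitely covered by $U_t=T_t\times\{r<R/t\}$, and there $t^{-3}\tilde\phi_t$ pulls back to the product structure \cite[Section~2]{DPW}:
\[
\phi=\vol-\sum_j dx_j\wedge\omega_j,\qquad
\psi=*\phi=\vol_X-\sum_j i_{e_j}\vol\wedge\omega_j .
\]
Here $\vol=dx_1\wedge dx_2\wedge dx_3$, and the $\omega_j$ are the Kähler forms of $X$. We write $\varphi_t$ for the pull-back of $t^{-3}\phi_t$ to $U_t$. Thus $\varphi_t-\phi$ is exact and is $O(t^{5/2})$ in $C^{1,\gamma}$.

A \emph{coassociative cycle} in $U_t$ or $\hat Y_t$ is a compactly supported integral $4$-cycle calibrated by $*\varphi_t$ or $*\phi_t$, respectively.

\begin{lemma}\label{lem:local}
There are $\varepsilon_0>0$ and a compact set $X_0\subset X$ such that the following holds for small $t$. Coassociative cycles in $\hat Y_t$ of mass less than $\varepsilon_0$ lie in the critical regions, and coassociative cycles in $U_t$ lie in $T_t\times X_0$.
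\end{lemma}

\begin{proof}
Away from the singular set, the metrics converge locally uniformly to that of $Y_0$. The lower density bound for mass minimisers gives the first claim.

On $X$ we have $\nabla^2r^2=2g_X+O(r^{-4})$. Passing to the metric of $\varphi_t$ changes this Hessian by $O(t^{5/2}r)=O(t^{3/2})$. Every $4$-plane contains a line tangent to $X$, so the trace of the Hessian over any $4$-plane is at least $1$ for $r\ge r_0$. Now apply the first variation formula to the gradient of $\max(r^2-r_0^2,0)^3$. It shows that a cycle has no mass in $\{r>r_0\}$.
\end{proof}

\subsection{ALE hyperkähler 4-manifolds}

We use the following facts from \cite{Kro}. The manifold $X$ has the homotopy type of a wedge of $2$-spheres. The period map $\zeta(q)=(\int_q\omega_j)_j$ vanishes on no root, and every homomorphism $Q\to\R^3$ with this property occurs. For a unit vector $n$, the complex surface $(X,I_n)$ is a resolution of an affine surface. Its exceptional curves are spheres whose classes are roots $\alpha$ with $\zeta(\alpha)\in\R_{>0}n$.

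For $\Gamma=C_N$, the space $X$ is given by the Gibbons--Hawking ansatz. It has a circle action of period one, with generator $\xi$ and quotient map $\mu\colon X\to\R^3$. The fixed points lie over the \emph{centres} $p_1,\dots,p_N$, and
\[
\omega_j=\theta\wedge d\mu_j+V{*d\mu_j},\qquad d\theta=-{*dV},\qquad \theta(\xi)=1,\qquad
V=\sum_aV_a,\quad V_a=\frac1{4\pi|\mu-p_a|}.
\]
We have $Q=\{q\in\Z^N:\sum q_a=0\}$ and $\zeta(q)=\sum q_ap_a$. The roots are the differences $\alpha_{ab}$ of two standard basis vectors, and we write $E_{ab}=E_{\alpha_{ab}}$.

A closed segment or triangle spanned by centres is \emph{empty} if it contains no further centre. The preimage of an empty segment $s=[p_b,p_a]$ is a holomorphic sphere $\Sigma_s=\Sigma_{ab}$ of class $\alpha_{ab}$.

\subsection{Vanishing classes}

We identify $H_4(U_t;\Z)$ with $\Hom(\Lambda,Q)$, whose elements we call \emph{integral classes}. The class $A$ of a cycle $M$ is defined by
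\begin{equation}\label{eq:class}
\langle[\eta],Av\rangle=-\frac{t^2}{|T|}\int_M i_v\vol\wedge\eta
\end{equation}
for $v\in\R^3$ and closed $\eta\in\Omega^2(X)$. The \emph{rank} of a class is its rank as a linear map. Since $\vol_X$ is exact, a coassociative cycle of class $A$ has mass
\begin{equation}\label{eq:mass}
t^{-2}|T|\tr(\zeta A)\,(1+O(t^{5/2})).
\end{equation}
Its volume with respect to $\phi_t$ is $t^4$ times this, and so is of order $t^2$.

\begin{definition}
An integral class is \emph{realisable} if, for all small $t$, it contains a closed smooth immersed coassociative submanifold of $U_t$, possibly disconnected. It is \emph{weakly realisable} if it contains a coassociative cycle in $U_t$ for some sequence $t\to0$.
\end{definition}

Sums of realisable classes are realisable. Gutwein's theorem \cite[Proposition~4.2]{Gut} states that, if $\alpha$ is the class of an embedded holomorphic sphere, then the integral classes in $\R_{>0}E_\alpha$ are realisable.

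For cyclic $\Gamma$, a class has components $A_a\in(\R^3)^*=\R^3$. The equation $A=\sum_{a<b} c_{ab}E_{ab}$ then reads $A_a=\sum_bc_{ab}(p_a-p_b)$, where $c_{ba}=c_{ab}$.

\begin{definition}\label{def:stable}
Let $\Gamma$ be cyclic. Let $Z$ be the set of all centres in an empty segment, or in a convex planar polygon whose vertices are centres. A class is \emph{stable with support $Z$} if it equals $\sum_{\{a,b\}\subset Z}c_{ab}E_{ab}$ with all $c_{ab}>0$.
\end{definition}

\section{Gluing coassociative submanifolds}\label{sec:existence}

In this section $\Gamma$ is cyclic and $A$ is an integral stable class whose support $Z$ spans a polygon. We prove the following.

\begin{theorem}\label{thm:existence}
There are integers $k,g\ge1$ such that, for all small $t$, the class $kA$ contains an immersed coassociative $S^1\times\#_g(S^1\times S^2)$.

If $Z$ has three elements, one may take $k=1$ and $g=d+1$, and the coassociative is embedded in $U_t$. Here $d$ is the index of $A(\Lambda)$ in the lattice $Q_Z$ generated by the $\alpha_{ab}$ with $a,b\in Z$.
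\end{theorem}

Choose coordinates with $Z\subset P=e_3^\perp$. Since $\langle v,\zeta Av\rangle=\sum c_{ab}\langle p_a-p_b,v\rangle^2$, the kernel of $A$ is $\R e_3$. This line is therefore rational, and $\Lambda$ projects to a lattice $\Lambda'\subset P$. The map $T\to T'=P/\Lambda'$ is a topologically trivial circle bundle.

For a $3$-fold $L\subset P\times X$, the product $\R e_3\times L$ is $\phi$-coassociative exactly when $L$ is special Lagrangian:
\begin{equation}\label{eq:sl}
(dx_1\wedge dx_2-\omega_3)|_L=0,\qquad (dx_1\wedge\omega_1+dx_2\wedge\omega_2)|_L=0 .
\end{equation}
The next result is due to Esfahani and Li \cite{EL} for $N=3$. Appendix~\ref{app:vertex} proves it for all $N$.

\begin{proposition}\label{prop:vertex}
For each empty triangle $\tau\subset P$ there is a properly embedded solution $L_\tau$ of \eqref{eq:sl}, diffeomorphic to $S^3$ minus three points. Its ends are normal graphs over the half-cylinders $\R_{>0}n_s\times\Sigma_s$, where $s$ is a side of $\tau$ with outward unit normal $n_s$. The graphs decay exponentially with all derivatives.
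\end{proposition}

The image $-L_\tau$ under $x\mapsto-x$ also solves \eqref{eq:sl}. Its ends follow the inward normals.

\subsection{Webs}

\begin{definition}
A \emph{web} is a finite connected trivalent graph $\cG$ with a map to $T'$ that sends each edge to a geodesic segment of positive length. The edges are labelled by empty segments between points of $Z$. At each vertex the labels are the sides of an empty triangle, and the outgoing directions are either the three corresponding outward normals or the three inward normals.
\end{definition}

Orient the edges. Let $\ell_e$ and $n_e$ be the length and unit direction of $e$, and let $J$ be the rotation of $P$ by $\pi/2$. Let $\alpha_e$ be the root belonging to the label of $e$, with the sign for which $\zeta(\alpha_e)\in\R_{>0}Jn_e$. The vertex condition implies that $\sum\alpha_e\,e$ is a $Q$-valued $1$-cycle. The \emph{class} of the web is
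\begin{equation}\label{eq:webclass}
\frac1{|T'|}\sum_e\ell_e\langle Jn_e,\cdot\,\rangle\,\alpha_e
=\sum_e\frac{\ell_e}{|T'|\,|\zeta(\alpha_e)|}E_{\alpha_e}.
\end{equation}

\begin{lemma}\label{lem:web}
Some positive integer multiple of $A$ is the class of a web. If $Z$ has three elements, then $A$ is the class of an embedded web with $b_1(\cG)=d+1$.
\end{lemma}

\begin{proof}
\emph{The graph.} For each empty triangle with vertices in $Z$, take one vertex with outward half-edges and one with inward half-edges. For each label, the two directions occur equally often, so we can join half-edges with equal labels and opposite directions in pairs. Choose a pairing with the fewest components.

No edge is a bridge, since the cycle $\sum\alpha_e\,e$ has no zero coefficient. If a label occurred in two components, exchanging the ends of two such edges would merge them. Hence each label occurs in only one component. Every empty triangle belongs to a triangulation of the polygon with vertex set $Z$, and all these triangulations share the boundary segments. So $\cG$ is connected. Every empty segment between points of $Z$ also belongs to such a triangulation, and so occurs as a label.

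\emph{The lengths.} Define linear maps
\begin{align*}
\pi&\colon\R^{\text{edges}}\to H^1(\cG;P),&\pi(\ell)&=[e\mapsto\ell_en_e],\\
\kappa&\colon H^1(\cG;P)\to\Hom(P,Q\otimes\R),&\kappa(h)&=|T'|^{-1}\sum_e\langle Jh(e),\cdot\,\rangle\,\alpha_e .
\end{align*}
Positive lengths $\ell$ define a web exactly when $\pi(\ell)\in H^1(\cG;\Lambda')$, and its class is then $\kappa\pi(\ell)$. The map $\kappa$ is rational: it sends $H^1(\cG;\Lambda')$ into $\Hom(\Lambda',Q)$.

We claim that $\ker\kappa\subset\operatorname{im}\pi$. A cycle in $H_1(\cG;P)$ annihilating $\operatorname{im}\pi$ has the form $\sum m_e\zeta(\alpha_e)\,e$. The side vectors of a triangle satisfy only one linear relation, so the three numbers $m_e$ at a vertex agree. By connectedness they all agree. If $h\in\ker\kappa$, then $\sum h(e)\otimes\alpha_e=0$, so $h$ pairs to zero with this cycle. This proves the claim.

Subdividing segments shows that $A$ is a strictly positive combination of the $E_{ab}$ of all labels. Hence $A=\kappa\pi(\ell^0)$ for some positive $\ell^0$. The rational affine space $\kappa^{-1}(A)$ lies in $\operatorname{im}\pi$, and its rational points are dense in it. So there is a positive $\ell$ near $\ell^0$ with $\pi(\ell)$ rational and $\kappa\pi(\ell)=A$. A multiple $k\ell$ defines a web of class $kA$.

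\emph{Three centres.} Now $\cG$ has two vertices and three edges, and $e\mapsto\alpha_e$ induces an isomorphism $H^1(\cG;\Z)\cong Q_Z$. Run the construction with $\Lambda'$ replaced by $\Lambda''=(A|_P)^{-1}(Q_Z)$. Since $A\colon\Lambda''\to Q_Z$ is an isomorphism, so is $\pi(\ell^0)\colon H_1(\cG;\Z)\to\Lambda''$. Thus $\Lambda''$ is generated by the differences of the edge vectors $v_1,v_2,v_3$ leaving one vertex.

These vectors positively span $P$. The lift of the web to $P$ is therefore the $1$-skeleton of the tiling by translates of the hexagon $[0,v_1]+[0,v_2]+[0,v_3]$, as for a tropical theta divisor \cite{MZ}. Its quotient by $\Lambda'$ is an embedded web with $2d$ vertices and $3d$ edges. Passing to a finite cover does not change \eqref{eq:webclass}.
\end{proof}

\subsection{The approximate solution}

Fix a web from Lemma~\ref{lem:web}, put $g=b_1(\cG)$, and dilate the web and $T'$ by $t^{-1}$. Place a translate of the appropriate $\pm L_\tau$ at each vertex. Along each edge two ends are graphs over the same cylinder, and we cut both off near the midpoint. The result is an immersed $3$-manifold $L_t$, whose preimage in $U_t$ we call $M_t$.

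The submanifolds $M_t$ have uniformly bounded geometry, and $\phi|_{M_t}$ is $O(e^{-c/t})$ with all derivatives. In particular, $\psi$ orients $M_t$. Hence
\[
L_t\cong\#_g(S^1\times S^2),\qquad M_t\cong S^1\times L_t,\qquad b^2_+(M_t)=g.
\]
A \emph{cross-section} of $M_t$ is the graph over a sphere $\{x\}\times\Sigma_s$, where $x$ lies over an edge and outside a fixed neighbourhood of its ends.

\begin{lemma}\label{lem:exact}
For small $t$, the class of $M_t$ is $kA$, and $\varphi_t|_{M_t}$ is exact.
\end{lemma}

\begin{proof}
Evaluating \eqref{eq:class} gives \eqref{eq:webclass} up to $O(t)$. Both classes are integral, so they agree.

It remains to show that $\int_{M_t}a\wedge\phi=0$ for all $a\in H^1(M_t)=H^1(L_t)\oplus\R\,dx_3$. For $a\in H^1(L_t)$, the integral is a multiple of $\int_{L_t}a\wedge(dx_1\wedge dx_2-\omega_3)$. This vanishes because the cross-sections span $H_2(L_t)$ and their periods lie in $P$. For $a=dx_3$, the integral is a multiple of $\langle e_1,\zeta Ae_2\rangle-\langle e_2,\zeta Ae_1\rangle$. This vanishes because $\zeta A$ is symmetric.
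\end{proof}

\subsection{The linear estimate}

\begin{proposition}\label{prop:linear}
For small $t$, the map $d$ from self-dual $C^{1,\gamma}$-forms on $M_t$ onto exact $3$-forms of class $C^{0,\gamma}$ has a right inverse $R_t$ of norm at most $Ct^{-1}$.
\end{proposition}

\begin{proof}
We first show that self-dual forms $\beta$ satisfy
\begin{equation}\label{eq:apriori}
\|\beta\|_{C^{1,\gamma}}\le C\Big(\|d\beta\|_{C^{0,\gamma}}+\sup_\Sigma\Big|\int_\Sigma\beta\Big|\Big),
\end{equation}
where $\Sigma$ runs over the cross-sections. By the Schauder estimate it suffices to bound $\|\beta\|_{C^0}$. If this fails along a sequence $t\to0$, normalise $\|\beta\|_{C^0}=1$ and take a limit based at maximum points. We obtain a nonzero, bounded, closed, self-dual form $\beta$ on $\R\times L$ with zero periods on all cross-sections. Here $L$ is $\pm L_\tau$ or a cylinder $\R\times\Sigma_s$.

As in \cite[Lemma~A.1]{Wal}, the form $\beta$ is translation invariant. Indeed, $\R\times L$ has quadratic volume growth, so there are cut-off functions $f_i\to1$ with $\|df_i\|_{L^2}\to0$. Since $\Delta=-\partial_3^2+\Delta_L$,
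\[
\|\partial_3(f_i\beta)\|_{L^2}\le\|(d+d^*)(f_i\beta)\|_{L^2}\le C\|df_i\|_{L^2}\to0 .
\]
Because $L$ is simply connected, $\beta=dx_3\wedge dh+*_Ldh$ for a harmonic function $h$. It has bounded gradient and zero flux through each cross-section. The Poincaré inequality on $\Sigma$ therefore gives
\begin{equation}\label{eq:flux}
\Big|\int_\Sigma h\,{*dh}\Big|\le C\int_\Sigma|dh|^2 .
\end{equation}
Let $\mathcal E(\rho)$ be the Dirichlet energy of $h$ on $L$ truncated at length $\rho$. By \eqref{eq:flux}, $\mathcal E\le C\mathcal E'$, whereas $\mathcal E(\rho)=O(\rho)$. So $\mathcal E=0$ and $\beta=0$. This contradiction proves \eqref{eq:apriori}.

Choose a spanning tree of $\cG$ and one cross-section over each of the $g$ remaining edges. Let $W$ be the space of self-dual forms with zero period on these $g$ spheres. Any cross-section is homologous to a combination of them through a $3$-chain of volume $O(t^{-1})$. To construct the chain, move spheres along edges and circle fibres, and use the relation at each vertex. Stokes' theorem and \eqref{eq:apriori} now give $\|\beta\|_{C^{1,\gamma}}\le Ct^{-1}\|d\beta\|_{C^{0,\gamma}}$ on $W$.

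By Hodge theory, $d$ maps the self-dual forms onto the exact $3$-forms, with kernel of dimension $b^2_+=g$. The space $W$ has codimension at most $g$ and meets this kernel trivially. So it is a complement, and we take $R_t=(d|_W)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We use McLean's deformation map \cite{McL} and the contraction argument of \cite[Theorem~3.7]{Gut}. The map $v\mapsto(i_v\phi|_{M_t})^+$ identifies the normal bundle with $\Lambda^2_+$, and the discarded anti-self-dual part is exponentially small. Let $\iota_\beta$ be the exponential of the normal field corresponding to $\beta$. Write
\[
\iota_\beta^*\varphi_t=d\beta+\mathcal N(\beta).
\]
By Lemma~\ref{lem:exact}, $\mathcal N(\beta)$ is exact.

The form $\iota_\beta^*\phi$ is a smooth function of $(\beta,\nabla\beta)$ with uniform bounds, and its linearisation at zero is $d(i_v\phi)$. By Theorem~\ref{thm:platt}, the map $\beta\mapsto\iota_\beta^*(\varphi_t-\phi)$ from a small ball in $C^{1,\gamma}$ to $C^{0,\gamma}$ has size and Lipschitz constant $O(t^{5/2})$. Hence $\|\mathcal N(0)\|_{C^{0,\gamma}}\le Ct^{5/2}$ and
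\[
\|\mathcal N(\beta)-\mathcal N(\beta')\|_{C^{0,\gamma}}
\le C\big(t^{5/2}+\|\beta\|_{C^{1,\gamma}}+\|\beta'\|_{C^{1,\gamma}}\big)\|\beta-\beta'\|_{C^{1,\gamma}} .
\]
Thus $-R_t\mathcal N$ preserves a ball of radius $C't^{3/2}$ and has Lipschitz constant $O(t^{1/2})$ there. Its fixed point satisfies $\iota_\beta^*\varphi_t=0$. This immersion is minimal and of class $C^{1,\gamma}$, so it is smooth after reparametrisation.

If the web is embedded, then $M_t$ is embedded with a tubular neighbourhood of uniform size, and $\iota_\beta$ is an embedding.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

In this section $A$ is a weakly realisable class, and $M_t$ denotes coassociative cycles of class $A$ along a sequence $t\to0$. We pass to subsequences freely. By Lemma~\ref{lem:local} and \eqref{eq:mass}, these cycles lie in $T_t\times X_0$ and have mass $O(t^{-2})$. Their tangent planes are $O(t^{5/2})$-close to $\phi$-coassociative planes.

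Let $\Pi$ be an oriented $\phi$-coassociative plane, and let $v^\perp$ denote the component of a vector normal to $\Pi$. Then $i_v\phi|_\Pi$ is self-dual with $\frac12(i_v\phi)^2(\Pi)=|v^\perp|^2$. Put $\omega_w=\sum w_j\omega_j$. Since $dx_j\wedge\phi$ vanishes on $\Pi$, the expression $(i_v\vol\wedge\omega_w)(\Pi)$ is symmetric in $v,w\in\R^3$. Polarisation gives
\begin{equation}\label{eq:gram}
-(i_v\vol\wedge\omega_w)(\Pi)=\langle v^\perp,w^\perp\rangle-\langle v,w\rangle\vol_X(\Pi).
\end{equation}
No coassociative plane contains $\R^3$, so $\sum_j|e_j^\perp|^2\ge c$.

\subsection{The polyhedral limit}

\begin{theorem}\label{thm:limit}
There are a $\Lambda$-periodic, locally finite decomposition of $\R^3$ into convex polyhedra and a function $F\colon\R^3\to Q$, constant on the interior of each, with the following properties.
\begin{enumerate}
\item $F(x+\lambda)=F(x)+A\lambda$ for $\lambda\in\Lambda$.
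\item The jump of $F$ across a wall in the direction of its unit normal $n$ is a nonnegative combination of roots $\alpha$ with $\zeta(\alpha)\in\R_{>0}n$.
\end{enumerate}
In particular, $A=|T|^{-1}\int_TDF$ lies in $\cC$.
\end{theorem}

\begin{proof}
Push the measure $t^2\|M_t\|$ forward by $(x,y)\mapsto(tx,y,T_{(x,y)}M_t)$. A subsequence converges to a measure $\nu$ on the bundle of coassociative planes over $T\times X_0$. For $f\in C^\infty(T)$ and a translation invariant $3$-form $b$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int f\,db(\Pi)\,d\nu=-\lim t^2\int_{M_t}d\big(f(tx)\big)\wedge b=0,
\end{equation}
because $d(f(tx))=O(t)$. We may therefore define a measure $D$ on $T$ with values in $\Hom(\R^3,Q\otimes\R)$ by
\[
\langle[\eta],D(f)v\rangle=-\int f\,(i_v\vol\wedge\eta)(\Pi)\,d\nu .
\]
By \eqref{eq:class}, $D(1)=|T|A$.

\emph{Step 1: $D$ is the derivative of a $Q$-valued function.} Every class in $H^2(X;\Z)$ is $[h^*a]$ for a smooth map $h\colon X\to S^2$, where $a$ is the area form of total area one. Push $M_t$ forward to $T\times S^2$ by $(x,y)\mapsto(tx,h(y))$. This map shrinks $4$-vectors by a factor $O(t^2)$. The images thus have bounded mass and subconverge to an integral cycle.

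The lift of this cycle to the simply connected $5$-manifold $\R^3\times S^2$ is the boundary of an integer-valued function $F_h\in BV_{\rm loc}$. Forms divisible by $\vol$ pull back with size $O(t^3)$, so the limit cycle annihilates them. This says that $F_h$ is independent of the $S^2$-variable. Testing with $f\,i_v\vol\wedge a$ gives $DF_h=\langle[h^*a],D\rangle$.

Using a basis of $H^2(X;\Z)$, we obtain $F\in BV_{\rm loc}(\R^3;Q)$ with $DF=D$. The first property follows from $D(1)=|T|A$.

\emph{Step 2: $DF$ takes values in $\cC$.} Disintegrate $\nu$ into probability measures $\nu_x$ over its projection $\bar\nu$ to $T$. By \eqref{eq:gram} and \eqref{eq:stokes}, the density of $D(\zeta F)$ with respect to $\bar\nu$ is the nonzero positive semidefinite form
\[
(v,w)\mapsto\int\langle v^\perp,w^\perp\rangle\,d\nu_x .
\]
The derivative of a lattice-valued $BV$ function consists only of its jump part, whose density has rank one \cite{AFP}. So, for $\bar\nu$-almost every $x$, this form is a positive multiple of $n\otimes n$ for a unit vector $n=n(x)$.

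It follows that $\nu_x$-almost every plane contains $n^\perp\subset\R^3$. The equation $\phi|_\Pi=0$ forces such a plane to be the sum of $n^\perp$ and an $I_n$-complex line in $TX$. Hence there is a positive $(1,1)$-current $\Theta_x$ on $(X,I_n)$, supported in $X_0$, such that for all $\eta\in\Omega^2(X)$
\begin{equation}\label{eq:theta}
-\int(i_v\vol\wedge\eta)(\Pi)\,d\nu_x=\langle v,n\rangle\,\Theta_x(\eta).
\end{equation}
Applying \eqref{eq:stokes} to a countable dense set of forms shows that $\Theta_x$ is closed for almost every $x$.

Let $z\colon X\to\mathbb C^m$ be the resolution map onto an affine surface. Then $\Theta_x(i\partial\bar\partial|z|^2)=0$, so $\Theta_x$ is supported on the exceptional curves. By the support theorem \cite[III.2.14]{Dem}, it is a nonnegative combination of them. So the density $\langle n,\cdot\,\rangle[\Theta_x]$ of $DF$ lies in $\cC$.

\emph{Step 3: $F$ is polyhedral.} Since $D(\zeta F)$ is symmetric and positive semidefinite, $\zeta F=\nabla u$ for a convex function $u$. If $v$ is perpendicular to no $\zeta(\alpha)$, then Step~2 gives $|\partial_vF|\le C\partial_v^2u$. After mollifying, the variation of $F$ along a segment in direction $v$ is therefore bounded by the oscillation of $\nabla u$, up to a constant. Using three independent such directions, we see that $F$ is locally bounded. So it locally takes finitely many values, and $u$ is locally a maximum of finitely many affine functions.

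The domains of linearity of $u$ form the required decomposition, and $F$ is constant on them because $|DF|\le C\tr D^2u$. If $F$ jumps by $q$ across a wall with normal $n$, then $\langle n,\cdot\,\rangle q=\sum c_\alpha E_\alpha$ with $c_\alpha\ge0$. For $v\perp n$ this gives $\sum c_\alpha\langle\zeta(\alpha),v\rangle^2=0$. The second property follows, since $E_{-\alpha}=E_\alpha$.
\end{proof}

\subsection{An invariant of Dehn type}

The next obstruction uses $\Q$-linear functionals on $\R$, as in Dehn's solution of Hilbert's third problem. Compare also Kontsevich's proposal for obstructing tropical cycles on tori \cite{Zha}. For a $\Q$-linear map $\chi\colon\R\to\Q$ and $p\in\R^3$, let $\chi(p)\in H^1(T;\Q)$ be the homomorphism $\lambda\mapsto\chi(\langle p,\lambda\rangle)$.

\begin{proposition}\label{prop:dehn}
If $\Gamma$ is cyclic, then for all $\Q$-linear $\chi,\chi'\colon\R\to\Q$
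\[
\sum_aA_a\cup\chi(p_a)\cup\chi'(p_a)=0\in H^3(T;\Q).
\]
The same holds for any $\Gamma$ if the roots occurring in the jumps of $F$ belong to a subsystem of type $A_{N-1}$ generated by simple roots. In that case the $p_a$ are chosen with $\zeta(\alpha_{ab})=p_a-p_b$.
\end{proposition}

\begin{proof}
Refine the decomposition to a triangulation of $T$ by affine simplices, and order the vertices. Let $q(\Delta)$ be the jump of $F$ across an oriented triangle $\Delta$. The cycle $\sum_\Delta q_a(\Delta)\Delta$ is Poincaré dual to $A_a$.

The class $\chi(p_a)$ is represented by the cocycle $b_a$ that assigns $\chi(\langle p_a,v\rangle)$ to an edge with displacement vector $v$. Define $b_a'$ likewise. The sum in question, evaluated on $T$, is
\[
\sum_\Delta\sum_aq_a(\Delta)\,(b_a\cup b_a')(\Delta).
\]
Now $q(\Delta)$ is a combination of roots $\alpha_{ac}$ with $p_a-p_c$ perpendicular to $\Delta$. For such a root, $b_a=b_c$ and $b_a'=b_c'$ on the edges of $\Delta$. So each inner sum vanishes.
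\end{proof}

\subsection{Classes of rank at most two}

\begin{theorem}\label{thm:polystable}
Suppose that $\Gamma$ is cyclic, no three centres are collinear, and the weakly realisable class $A$ has rank at most two. Then $A$ is a sum of integral stable classes.
\end{theorem}

Choose a linear functional $B\mapsto\sum\langle B_a,\dot p_a\rangle$ that is nonnegative on $\cC$ and vanishes there precisely on the smallest face containing $A$. Its value on $E_{ab}$ is
\[
\sigma_{ab}=\langle\dot p_a-\dot p_b,p_a-p_b\rangle\ge0,
\]
and $A$ is a strictly positive combination of the $E_{ab}$ with $\sigma_{ab}=0$. For a convex combination $y=\sum m_ap_a$ and any $w\in\R^3$, expanding gives
\begin{equation}\label{eq:cov}
\sum_am_a\langle\dot p_a-w,p_a-y\rangle=\sum_{a<b}m_am_b\sigma_{ab}.
\end{equation}

Call a set of centres \emph{tight} if $\sigma_{ab}=0$ for all pairs in it. Let $Z_1,Z_2,\dots$ be the maximal tight sets with at least two elements, and let $H_i$ be the convex hull of $Z_i$. Let $H$ be the union of the $H_i$ and all centres. The following lemma is proved in Appendix~\ref{app:plane}.

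\begin{lemma}\label{lem:plane}
Each $H_i$ is a segment or planar polygon containing no centres other than $Z_i$. Distinct $H_i$ meet only in centres. There is a unique decomposition $A=\sum A^i$ with $A^i\in\operatorname{span}\{E_{ab}:a,b\in Z_i\}$, and each $A^i$ is stable.
\end{lemma}

We have to show that the $A^i$ are integral. The exceptional curves in \eqref{eq:theta} are now spheres $\Sigma_{ab}$, because an irreducible curve of negative square is the only such curve in its class. Integrating \eqref{eq:theta} gives numbers $c_{ab}\ge0$ with
\begin{equation}\label{eq:spheres}
-\lim\frac{t^2}{|T|}\int_{M_t}i_v\vol\wedge\eta=\sum_{a<b}c_{ab}\langle p_a-p_b,v\rangle\int_{\Sigma_{ab}}\eta
\end{equation}
for every $\eta\in\Omega^2(X)$, closed or not. Thus $A=\sum c_{ab}E_{ab}$, and only tight pairs occur. Moreover, $\nu$ gives no mass to $\{\xi=0\}$, since curves do not charge points.

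\begin{lemma}\label{lem:thin}
Every $y\in\R^3\setminus H$ has a neighbourhood $B$ with $\|M_t\|(\mu^{-1}B)=o(t^{-1})$.
\end{lemma}

\begin{proof}
\emph{Step 1: $M_t$ is almost circle invariant.} The form $i_\xi\phi=\sum dx_j\wedge d\mu_j$ is exact, so its square integrates to zero over $M_t$. On tangent planes it differs by $O(t^{5/2})$ from $i_\xi\varphi_t$, which is self-dual with norm comparable to $|\xi^\perp|$. Therefore
\begin{equation}\label{eq:invariant}
t^2\int|\xi^\perp|^2\,d\|M_t\|\le Ct^5 .
\end{equation}

\emph{Step 2: a monotone vector field.} Such fields are the usual test objects for webs under tension, see \cite{BMMS}. There is a $w$ with $\langle\dot p_a-w,p_a-y\rangle>0$ for all $a$. Otherwise Farkas' lemma gives a convex combination $y=\sum m_ap_a$ for which \eqref{eq:cov} is nonpositive. Its support is then tight, contradicting $y\notin H$.

For small $\delta>0$, define $v=\dot p_a+\delta p_a$ on the ball of radius $2c\delta$ about $p_a$. Define $v(\mu)=w+\mu-y$ on a small fixed ball $2B$ about $y$. If $c$ is small, then on the union of these balls
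\[
\langle v(\mu)-v(\mu'),\mu-\mu'\rangle\ge c\delta\,|v(\mu)-v(\mu')|^2 .
\]
Equivalently, $\mu-2c\delta v$ is $1$-Lipschitz. Extend this map by Kirszbraun's theorem and mollify. We obtain a smooth field $v$ on $\R^3$, unchanged on the balls of half the radius, such that $|Dv|\le C\delta^{-1}$ and the symmetric part of $Dv$ is positive semidefinite.

\emph{Step 3: a test form.} Put
\[
\eta_j=\theta\wedge dv_j+\sum_a\big(v_j-v_j(p_a)\big){*dV_a},\qquad
\beta_j=\eta_j-\sum_k\partial_kv_j\,\omega_k .
\]
The form $\eta_j$ is closed, and it is smooth on $X$ because $v$ is constant near the centres. Its period on $\Sigma_{ab}$ is $v_j(p_a)-v_j(p_b)$. By \eqref{eq:class},
\begin{equation}\label{eq:test}
-t^2\int_{M_t}\sum_ji_{e_j}\vol\wedge\eta_j=|T|\sum_a\langle A_a,\dot p_a+\delta p_a\rangle=O(\delta).
\end{equation}

We have $i_\xi\beta_j=0$, so $|(i_{e_j}\vol\wedge\beta_j)(\Pi)|\le|\beta_j|\,|\xi^\perp|/|\xi|$ on any $4$-plane. Since $|{*d\mu_k}|=|\xi|^2=V^{-1}$ on $X$, we have $|\beta_j|\le C\delta^{-1}$ everywhere. Over the $c\delta$-balls about the centres, $|\beta_j|\le C|\xi|^2$. Outside them, $|\xi|^{-1}\le C\delta^{-1/2}$. So $|\beta_j|/|\xi|$ is at most $C\delta^{-3/2}$ everywhere, and at most $C\rho^{-1}\delta^{-1}$ where $|\xi|\ge\rho$.

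Insert \eqref{eq:gram} into \eqref{eq:test}, at the cost of an error $O(t^{5/2}\delta^{-1})$. The term $(\operatorname{div}v)\vol_X$ is exact on $X$ and drops out. The term $\sum\partial_kv_j\langle e_j^\perp,e_k^\perp\rangle$ is nonnegative, and it is bounded below by a positive constant over $B$. With \eqref{eq:invariant} and the Cauchy--Schwarz inequality we find, for $0<\rho<1$,
\[
t^2\|M_t\|(\mu^{-1}B)\le C\delta+Ct^{5/2}\rho^{-1}\delta^{-1}
+Ct^{5/2}\delta^{-3/2}\big(t^2\|M_t\|\{|\xi|\le\rho\}\big)^{1/2}.
\]
Taking $\delta=\varepsilon t$ gives
\[
\limsup_{t\to0}\,t\,\|M_t\|(\mu^{-1}B)\le C\varepsilon+C\varepsilon^{-3/2}\,\nu\{|\xi|\le\rho\}^{1/2}.
\]
Let $\rho\to0$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polystable}]
Fix $i$ and a class $[h^*a]\in H^2(X;\Z)$. Choose $h\colon X\to S^2$ equal to a base point near all fixed points. Since the $H_k$ meet only in centres, there is a smooth map $h_i$ on a neighbourhood of $\mu^{-1}H$ that equals $h$ near $\mu^{-1}H_i$ and equals the base point near the rest of $\mu^{-1}H$.

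By Lemma~\ref{lem:thin} and slicing, we can restrict $M_t$ to a set $\{\operatorname{dist}(\mu,H)<\rho_t\}$ inside this neighbourhood, with $\rho_t\ge c$, so that the restriction has boundary of mass $o(t^{-1})$. Push the restriction forward by $(x,y)\mapsto(tx,h_i(y))$. This map shrinks $4$-vectors by $O(t^2)$ and $3$-vectors by $O(t)$. The images have bounded mass and their boundary masses tend to zero. So they subconverge to an integral cycle in $T\times S^2$.

For $\lambda\in\Lambda$, the period of this cycle on $-|T|^{-1}i_\lambda\vol\wedge a$ is an integer. By \eqref{eq:spheres} and the uniqueness in Lemma~\ref{lem:plane}, it equals $\langle[h^*a],A^i\lambda\rangle$. Hence $A^i$ is integral.
\end{proof}

\section{The main theorem and examples}\label{sec:examples}

\begin{theorem}\label{thm:main}
Let $A\in\Hom(\Lambda,Q)$ be nonzero.
\begin{enumerate}
\item If $A$ is weakly realisable, then $A\in\cC$.
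\item Let $\Gamma=C_2$ or $C_3$. Then $A$ is realisable if and only if $A\in\cC$. If the centres span a triangle and $A$ lies in the relative interior of $\cC$, then for small $t$ it contains an embedded coassociative $S^1\times\#_{d+1}(S^1\times S^2)\subset U_t$, where $d=[Q:A(\Lambda)]$.
\item Let $\Gamma$ be cyclic with no three centres collinear, and let $A$ have rank at most two. The following are equivalent:
\begin{enumerate}
\item some positive multiple of $A$ is realisable;
\item some positive multiple of $A$ is weakly realisable;
\item some positive multiple of $A$ is a sum of integral stable classes.
\end{enumerate}
\item Let $\Gamma\ne C_2,C_3$, and suppose that $G=\Lambda$, so that every ALE space asymptotic to $\mathbb H/\Gamma$ resolves the stratum. Then $X$ can be chosen so that $\cC$ contains nonzero integral classes, but no nonzero class is weakly realisable.
\end{enumerate}
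\end{theorem}

\begin{proof}
Part 1 is contained in Theorem~\ref{thm:limit}. In part 3, (a) implies (b) trivially, and (b) implies (c) by Theorem~\ref{thm:polystable}. Finally, (c) implies (a) by Theorem~\ref{thm:existence} for polygons and Gutwein's theorem for segments.

In part 2, the interior classes for a triangle are stable, so Theorem~\ref{thm:existence} applies. In all other cases, $A\in\cC$ is a nonnegative combination of the $E_{ab}$ of at most two empty segments. Their roots are part of a basis of $Q$. So each summand is integral, and Gutwein's theorem applies.

For part 4, choose three simple roots forming a subsystem of type $A_3$. Then $Q$ has a basis $q_1,q_2,\dots$ in which $q_a=\alpha_{a4}$ for $a\le3$ and the $q_j$ with $j>3$ are the remaining simple roots. Let $\lambda^1,\lambda^2,\lambda^3$ be a basis of the dual lattice of $\Lambda$, and define $\zeta(q_j)=\sum_bS_{jb}\lambda^b$. We choose the matrix $S$ as follows.
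\begin{itemize}
\item Its top $3\times3$ block $S_0$ is symmetric, and $S_0^{-1}$ has negative off-diagonal entries and positive row sums.
\item For $j>3$, the vector $\zeta(q_j)$ is within distance one of $Ke_1$, where $K$ is large.
\item Apart from the symmetry of $S_0$, the entries of $S$ are linearly independent over $\Q$.
\end{itemize}
Then $\zeta$ vanishes on no root and so defines an ALE space. Put $p_a=\zeta(q_a)$ for $a\le3$ and $p_4=0$. The class $A^0=\sum_{a\le3}\lambda^a\otimes q_a$ lies in $\cC$, because the first condition gives $\lambda^a=\sum_{b\le4}c_{ab}(p_a-p_b)$ with symmetric positive $c_{ab}$.

Suppose that $A=\sum B_{jb}\lambda^b\otimes q_j$ is weakly realisable. By part 1, $\zeta A$ is symmetric, that is, $B^{\mathsf T}S=S^{\mathsf T}B$. By linear independence this holds identically in the free entries of $S$. So $B_{jb}=0$ for $j>3$, and the top block of $B$ is scalar. Thus $A=kA^0$ for an integer $k$.

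Let $\zeta_0(q_j)$ be $0$ for $j\le3$ and $e_1$ for $j>3$. The functional $E\mapsto\tr(\zeta_0E)$ vanishes on $A$ and on the $E_\alpha$ of the subsystem. For large $K$ it is positive on all other $E_\alpha$. So only roots of the subsystem occur in the jumps of $F$, and Proposition~\ref{prop:dehn} applies.

Choose $\chi$ equal to one on $S_{12}$ and $\chi'$ equal to one on $S_{13}$, each vanishing on the other free entries. The sum in Proposition~\ref{prop:dehn} is then $k\,\lambda^1\cup\lambda^2\cup\lambda^3$. Hence $k=0$.
\end{proof}

\begin{corollary}
Suppose that all singular strata of $Y_0$ have group $C_2$ or $C_3$. Then $(\hat Y_t,\phi_t)$ contains nonzero coassociative cycles of volume $O(t^2)$ along a sequence $t\to0$ if and only if the cone of some stratum contains a nonzero integral class. In that case it contains smooth immersed ones for all small $t$.
\end{corollary}

\begin{proof}
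By Lemma~\ref{lem:local}, such cycles lie in the critical regions. Along a subsequence they lift to nonzero cycles in $U_t$ for one stratum. By \eqref{eq:class} and \eqref{eq:mass}, their classes are bounded and nonzero, hence constant along a further subsequence. Both directions now follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Some of Reidegeld's orbifolds have strata with $\Gamma=C_3$ and $\Lambda=\Z^3$, where $G/\Lambda$ is generated by a screw motion of order two \cite[Table~1, row~2]{Gut}. Take its axis to be $\R e_3$. Any three distinct centres in $e_3^\perp$ with sum zero give resolution data \cite[Appendix~B]{Gut}. Up to a common translation, choose
\[
p_1=(1+\sqrt2,1,0),\qquad p_2=(1,1+\sqrt3,0),\qquad p_3=0 .
\]
All three sides have irrational slope, so the hypothesis of \cite[Proposition~4.2]{Gut} fails for every holomorphic sphere. However,
\[
E_{12}+\sqrt3\,E_{13}+\sqrt2\,E_{23}=(\sqrt2+\sqrt3+\sqrt6)\,(dx_1\otimes\alpha_{13}+dx_2\otimes\alpha_{23}).
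\]
So for each $k\ge1$ and all sufficiently small $t$, this critical region contains an immersed coassociative $S^1\times\#_{k^2+1}(S^1\times S^2)$. Its volume is asymptotic to $k(2+\sqrt2+\sqrt3)\,t^2$.
\end{example}

\begin{example}
The criterion in part 3 is stronger than membership in $\cC$. Let $G=\Lambda=\Z^3$ and $\Gamma=C_4$, as happens in $T^3\times T^4/C_4$. Let $r_1,\dots,r_4$ be the side vectors of a simple non-convex quadrilateral in $\Z^2$. For a small $v\in\R^2\setminus\Q^2$, choose $c_a$ near $1$ with $\sum(r_a+v)/c_a=0$. Define centres cyclically by $p_{a+1}-p_a=(r_a+v)/c_a$. Then $A=\sum c_aE_{a,a+1}\in\cC$ is integral, since $A_a=r_{a-1}-r_a$.

The quadrilateral has a nontrivial infinitesimal motion $\dot p$ in its plane that preserves the side lengths. Applying \eqref{eq:cov} at the reflex vertex shows that $\sigma_{13}$ and $\sigma_{24}$ have the same sign, which we may take to be positive. So the summands $A^i$ are the classes $c_aE_{a,a+1}$, which are irrational. By the proof of Theorem~\ref{thm:polystable}, no positive multiple of $A$ is weakly realisable.
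\end{example}

\begin{remark}
The classification is not complete for all groups. We construct no new classes for non-cyclic $\Gamma$, and no classes of rank three other than sums of classes of lower rank. In particular, we do not know whether the condition in Proposition~\ref{prop:dehn} suffices, up to multiples, in the interior of $\cC$. Theorem~\ref{thm:existence} allows collinear centres, but Theorem~\ref{thm:polystable} does not.
\end{remark}

\appendix

\section{The vertex model}\label{app:vertex}

We prove Proposition~\ref{prop:vertex}. The Monge--Ampère ansatz, the description of the gradient image, and the use of tangent cones follow \cite{EL}. Let $p_1,p_2,p_3$ be the vertices of $\tau$.

\emph{Step 1: the potential.} On $\tau$ the function $V$ is integrable, bounded below by a positive constant, and smooth away from the vertices. So there is a convex $u\in C(\tau)$ with $\det D^2u=V$ in the Alexandrov sense and $u|_{\partial\tau}=0$. In two dimensions, a solution with smooth positive right-hand side is smooth and strictly convex in the interior \cite{Fig}. Extend $u$ by $+\infty$.

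There is no subgradient at an interior point of a side. To see this, let the side lie on the $\mu_1$-axis with $\tau$ above it. A subgradient would give $-C\mu_2\le u\le0$. By convexity, $|u_1|\le C\mu_2$ and $|u_2|\le C$ on a small rectangle $I\times(0,\varepsilon)$. Thus $\int_Iu_{11}\,d\mu_1\le C\mu_2$. Since $u_{11}u_{22}\ge c$, the Cauchy--Schwarz inequality gives $\int_Iu_{22}\,d\mu_1\ge c/\mu_2$. Integrating in $\mu_2$ contradicts the bound on $u_2$.

Hence $P$ is the disjoint union of the open set $\Omega=\nabla u(\tau^\circ)$, of area $\int_\tau V<\infty$, and the closed convex sets $K_a=\partial u(p_a)$. Let $W_a$ be the outer normal cone of $\tau$ at $p_a$. Then $K_a+W_a\subset K_a\subset W_a$. For $x\in\Omega\cap W_a$, the interior of the parallelogram $W_a\cap(x-W_a)$ therefore lies in $\Omega$. So $x$ is within $C/|x|$ of one of the rays $\R_{>0}n_s$.

These rays lie in $\Omega$, because a point of $K_a$ on such a ray would be a subgradient along $s$. Finally, $x\in\partial u(\mu)$ implies $\langle x,p_a-\mu\rangle\le\max_\tau|u|$. So $\mu$ approaches $s$ as $x\to\infty$ in the direction $n_s$.

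\emph{Step 2: the current.} Let
\[
L^\circ=\{(\nabla u(\mu(y)),y):y\in\mu^{-1}(\tau^\circ)\}.
\]
It solves \eqref{eq:sl}. Its closure $L$ is obtained by adding the convex curves $\partial K_a\times\mu^{-1}(p_a)$. It is calibrated by $i_{e_3}\psi$, which restricts to
\[
\theta\wedge(d\mu_1\wedge dx_2+dx_1\wedge d\mu_2).
\]
By strict convexity, the graph of $\nabla u$ projects injectively to the $(\mu_1,x_2)$-plane and to the $(x_1,\mu_2)$-plane. So $L^\circ$ has uniformly bounded volume over unit discs in $P$. Its boundary is a locally flat $2$-chain supported on a set of zero $\mathcal H^2$-measure, and therefore vanishes \cite[4.1.20]{Fed}. Thus $L$ is a calibrated, locally integral cycle.

Injectivity also bounds multiplicities. Suppose that a limit of translates or dilations of $L$ is $k$ times the product of a line with the preimage of a perpendicular segment or ray. Take the line to be the $x_2$-axis. Testing with $\theta\wedge d\mu_1\wedge dx_2$ times a cut-off function shows that $k\le1$.

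\emph{Step 3: smoothness.} Let $\mathbf C$ be a tangent cone at a point of $\partial K_a\times\mu^{-1}(p_a)$. After translating and subtracting a linear function from $u$, this point is $x=\mu=0$, and $u\ge u(0)=0$. Dilations of $L$ correspond to the functions $\varepsilon^{-3}u(\varepsilon^2\mu)$. Along a subsequence these epi-converge to a closed convex function $u_0\ge0$. The convergence is locally uniform in the interior of the domain of $u_0$, and the graphs of the subdifferentials converge \cite[Theorems~7.6, 7.17, 12.35]{RW}.

The supports of the dilated currents converge too. So, over $\mu\ne0$, the support of $\mathbf C$ is the circle bundle over the graph of $\partial u_0$. This part of the support is nonempty for dimensional reasons. Since $\mathbf C$ is a cone, the closure of the domain of $u_0$ is a ray or a sector of angle less than $\pi$, and $u_0$ is homogeneous of degree $3/2$.

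Suppose that it is a sector. In its interior $\det D^2u_0=1/(4\pi|\mu|)$. So in polar coordinates $u_0=(\rho f(\vartheta))^{3/2}$, where $f$ is smooth and positive and
\[
f''+f=\tfrac2{9\pi}f^{-2}.
\]
The quantity $f'^2+f^2+\tfrac4{9\pi}f^{-1}$ is constant. Hence $f$ extends smoothly and positively across the boundary rays, and $u_0$ has subgradients on them.

In either case, take the ray, or a boundary ray, to be the positive $\mu_1$-axis. Along it $u_0=b\mu_1^{3/2}$, with $b>0$ in the case of a sector. The graph of $\partial u_0$ contains an open piece of the surface $\{\mu_2=0,\ x_1=\frac32b\mu_1^{1/2}\}$. The first equation of \eqref{eq:sl} on $\mathbf C$ forces $b=0$. So the domain is a ray, and $\mathbf C$ is supported on a $3$-plane. It has multiplicity one by Step~2. Allard's theorem shows that $L$ is smooth.

\emph{Step 4: the ends.} By Step~1, any limit of the translates $L-\rho n_s$ as $\rho\to\infty$ is a nonzero cycle supported on $\R n_s\times\Sigma_s$. By the constancy theorem and Step~2, it is this cylinder with multiplicity one. Allard's theorem shows that the end is the graph of a normal field $w$ tending to zero with all derivatives.

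Let $h=\langle x,Jn_s\rangle$. This function is harmonic on the minimal submanifold $L$ and tends to zero with its derivatives along the end. Its flux through the cross-sections is therefore zero. By \eqref{eq:flux}, its energy $\mathcal E(\rho)$ beyond length $\rho$ is finite and satisfies $\mathcal E\le-C\mathcal E'$. So $dh$ decays exponentially, and by elliptic estimates so do its derivatives.

Since $L$ is Lagrangian, the ambient complex structure maps $\nabla^Lh$ to the normal component of $\pm n_s$. That component determines $\partial_\rho w$ through a uniformly invertible linear map. Hence $\partial_\rho w$, and therefore $w$, decays exponentially with all derivatives.

\emph{Step 5: topology.} Cap the three ends equivariantly with balls. We obtain a closed $3$-manifold with a circle action that is free away from its fixed curves. The quotient is a compact surface whose interior is a disc, so it is a closed disc. The $3$-manifold is thus $(S^1\times D^2)\cup(D^2\times S^1)=S^3$. \qed

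\section{Tight sets of centres}\label{app:plane}

We prove Lemma~\ref{lem:plane}. It is essentially the description of the faces of the expansion cone by Rote, Santos and Streinu \cite{RSS}.

Let $e\ne0$ lie in $\ker A$. Since $\langle e,\zeta Ae\rangle=0$, every tight pair spans a segment perpendicular to $e$. We may therefore treat each plane perpendicular to $e$ separately and project the $\dot p_a$ to it.

\emph{Two tight sets sharing two points have tight union.} Subtract an infinitesimal isometry so that $\dot p$ vanishes at the two common points. As no three centres are collinear, $\dot p$ then vanishes on both sets.

\emph{The hulls.} A centre $p_c\in H_i\setminus Z_i$ would be interior to the polygon $H_i$, and hence a strictly positive convex combination of $Z_i$. Then \eqref{eq:cov} with $w=\dot p_c$ makes $Z_i\cup\{p_c\}$ tight, contradicting maximality.

Suppose that $y\in H_i\cap H_k$ is not a centre. Write $y$ as a convex combination of $Z_i$ and as one of $Z_k$. The left side of \eqref{eq:cov} vanishes for both combinations, hence for their average. So the union of their supports is tight. It shares at least two points with each of $Z_i$ and $Z_k$, and therefore $i=k$. In particular, a centre interior to a polygon $H_i$ lies in no other $H_k$.

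\emph{The decomposition.} Each tight pair lies in exactly one $Z_i$. Grouping the strictly positive expression for $A$ gives a decomposition into stable classes. For uniqueness, suppose that $\sum B^i=0$ with $B^i\in\operatorname{span}\{E_{ab}:a,b\in Z_i\}$. The components $B^i_a$ are forces with zero sum and zero torque. They vanish at centres interior to $H_i$.

Triangulate each polygon $H_i$ by diagonals. Removing vertices of degree two one at a time expresses $B^i$ as a real combination of the $E_{ab}$ of the edges. Together with those $H_i$ that are segments, these edges form a plane graph with weights $c_{ab}$ satisfying $\sum_bc_{ab}(p_a-p_b)=0$ at each vertex.

Every vertex $p_c$ of this graph has an incident angle greater than $\pi$. Otherwise $p_c$ is interior to a triangle of three neighbours. By \eqref{eq:cov} the four points form a tight set, so $p_c$ is interior to some $H_i$ and is not a vertex of the graph.

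By Maxwell's lifting, there is a continuous, compactly supported function $f$ on the plane, affine on each face, whose gradient jumps by $\pm c_{ab}J(p_a-p_b)$ across each edge. Suppose that $f\ne0$, and take an extreme point of the set where $|f|$ is maximal. It must be a vertex. But $f$ is affine on a sector of angle greater than $\pi$ at that vertex and has an extremum there, so it is constant on the sector. This contradicts the choice of an extreme point. Hence all $c_{ab}$ vanish, and so do all $B^i$. \qed

\end{document}
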